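\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathscr B}
\newcommand{\ee}{\varepsilon}
\newcommand{\ups}{\upsilon_{\mu}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Conditioned random walks on linear groups]
{Conditioned random walks on linear groups:\\ a short proof of the local limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60B15, 60B20, 60F05, 60J05}
\keywords{Products of random matrices, exit time, local limit theorem,
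reflection principle, target harmonic measure}

\begin{abstract}
Grama, Quint and Xiao proved a local limit theorem of order $n^{-3/2}$ for the norm cocycle
of a centered random walk on the general linear group, killed when it leaves the half-line.
We give a short proof under the same assumptions. Its only input about random matrices is the
classical spectral theory behind the unconditioned local limit theorem. It uses no reversed walk,
no coupling with Brownian motion and no earlier conditioned limit theorem.
The harmonic function and the target harmonic measure are constructed along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Notation and background}
Let $\mathbb V$ be a Euclidean space of finite dimension at least $2$, and let $\X=\PP(\mathbb V)$ be
its projective space, with the distance $d(\R v,\R w)=\|v\wedge w\|/(\|v\|\|w\|)$.
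For $g\in\mathrm{GL}(\mathbb V)$ and $x=\R v\in\X$, put
\[
\sigma(g,x)=\log\frac{\|gv\|}{\|v\|},\qquad N(g)=\max\{\|g\|,\|g^{-1}\|\}.
\]
Let $g_1,g_2,\ldots$ be independent random elements of $\mathrm{GL}(\mathbb V)$ with common law $\mu$, and write
\[
X_n^x=g_n\cdots g_1x,\qquad S_n^x=\sigma(g_n\cdots g_1,x)=\sum_{k=1}^n\sigma(g_k,X_{k-1}^x),
\]
with $X_0^x=x$ and $S_0^x=0$. The following conditions are in force in all statements below.
\begin{enumerate}[label=\textbf{A\arabic*.},leftmargin=*]
\item The closed semigroup generated by the support of $\mu$ is proximal (one of its elements has a simple
eigenvalue strictly larger in modulus than the others) and strongly irreducible (it preserves no finite union
of proper non-zero subspaces).
\item $\E N(g_1)^\alpha<\infty$ for some $\alpha>0$.
\item The Lyapunov exponent $\lim_n S_n^x/n$ is zero.
\end{enumerate}
The chain $(X_n^x)$ then has a unique stationary law $\nu$, and the variance
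$\ups^2=\lim_n\frac1n\E (S_n^x)^2$ is positive and does not depend on $x$; see \cite{BL85,BQ16}.
For $t\in\R$, the exit time is
\[
\tau_{x,t}=\min\{k\geq1:\ t+S_k^x<0\}.
\]
Two objects describe the walk killed at this time. The harmonic function $V$ of Grama, Le Page and
Peign\'e \cite{GLP17} is
\begin{equation}\label{def-V}
V(x,t)=\lim_{n\to\infty}\E\big(t+S_n^x;\ \tau_{x,t}>n\big).
\end{equation}
The target harmonic measure $\rho$ of Grama, Quint and Xiao \cite{GQX-I} is the Radon measure on
$\X\times\R$ such that, for $h\in C_c(\X\times\R)$ and uniformly in $x$,
\begin{equation}\label{def-rho}
\int h\,d\rho=\lim_{n\to\infty}\int_0^\infty t\,\E\big(h(X_n^x,t+S_n^x);\ \tau_{x,t}>n-1\big)\,dt.
\end{equation}
Replacing $S_n^x$ by $-S_n^x$ defines $\check\tau_{x,t}$, $\check V$ and $\check\rho$.

We write $\R_+=[0,\infty)$ and $\widehat f(\xi)=\int e^{-i\xi s}f(s)\,ds$. The letter $c$ stands for a positive
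constant which may change from line to line. We set $L_n=\sum_{k=1}^n\log N(g_k)$. Thus $|S_k^x|\leq L_n$
for all $x$ and all $k\leq n$, and $\E L_n^p\leq c_pn^p$ for $p\geq1$.

\subsection{Statement of main results}
Our purpose is to give a new proof of the main theorem of Grama, Quint and Xiao
\cite[Theorem 1.1]{GQX-II}. They state it for fixed $t$; the proof below gives local uniformity in $t$ as well.

\begin{theorem}\label{Thm-main}
Suppose that \textbf{A1}--\textbf{A3} hold, and let $h\in C_c(\X\times\R)$. Then, uniformly for $x\in\X$
and $t$ in a compact subset of $\R$,
\begin{align*}
\lim_{n\to\infty}n^{3/2}\,\E\big(h(X_n^x,t+S_n^x);\ \tau_{x,t}>n-1\big)
&=\frac{2V(x,t)}{\sqrt{2\pi}\,\ups^3}\int h\,d\rho,\\
\lim_{n\to\infty}n^{3/2}\,\E\big(h(X_n^x,t-S_n^x);\ \check\tau_{x,t}>n-1\big)
&=\frac{2\check V(x,t)}{\sqrt{2\pi}\,\ups^3}\int h\,d\check\rho.
\end{align*}
\end{theorem}

We do not take the existence of $V$ and $\rho$ for granted. The same argument yields the following statement,
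whose two parts are due to \cite{GLP17} and \cite{GQX-I} respectively.

\begin{theorem}\label{Thm-exist}
Suppose that \textbf{A1}--\textbf{A3} hold. Then the limit \eqref{def-V} exists for all $(x,t)$, and there is
a Radon measure $\rho$ for which \eqref{def-rho} holds uniformly in $x$. The same is true for $\check V$
and $\check\rho$.
\end{theorem}

The assumption $\dim\mathbb V\geq2$ is implicit in \cite{GQX-II}. In dimension one our proof applies unchanged
when $\log|g_1|$ is non-lattice. Some such condition is then necessary, as the parity of the simple random
walk shows.

\subsection{Proof strategy and organization of the paper}
Conditioned local limit theorems for independent increments were obtained by Caravenna \cite{Car05},
Vatutin and Wachtel \cite{VW09}, Doney \cite{Don12}, and Denisov and Wachtel \cite{DW15}, among others.
Finite Markov chains are treated in \cite{GLL20} and hyperbolic dynamical systems in \cite{GQX23}.
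The only earlier proof of Theorem \ref{Thm-main} that we know is the one in \cite{GQX-I,GQX-II}.
It combines a theorem of Caravenna type with a conditioned central limit theorem for the reversed walk.
Since the reversed walk is not Markovian, this requires a theory of random walks with perturbations
depending on the future, approximation by Markov chains of growing dimension, and a strong
invariance principle.

Our argument runs forward in time. Put $Z_n=(X_n^x,t+S_n^x)$, and let $P$ and $Q$ be the transition operators
of the free and killed chains:
\[
P^nG(x,t)=\E\, G(Z_n),\qquad Q^nG(x,t)=\E\big(G(Z_n);\ \tau_{x,t}>n\big).
\]
For bounded measurable $G$, the Markov property at the exit time gives
\begin{equation}\label{exit}
Q^nG(x,t)=P^nG(x,t)-\sum_{k=1}^n\E\big(P^{n-k}G(Z_k);\ \tau_{x,t}=k\big).
\end{equation}
When $n\geq1$, the left-hand side only involves the values of $G$ on $\X\times\R_+$. We may therefore take $G$
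odd in $t$, and then $P^jG$ is of order $j^{-3/2}$. The terms with $k\leq n/2$ produce the factor $V$.
The obstacle is that the terms with $k$ close to $n$ have the same order as the unknown $Q^nG$.

To make these terms small, we first let the killed chain act on the target $h$ for a large fixed number $m$
of steps, and we reflect $Q^mh$ instead of $h$. The resulting function $G$ has a small potential
$\sum_j|P^jG|$. This fact is used twice. It turns \eqref{exit} into a defective renewal inequality,
which gives the bound $\PP(\tau_{x,t}=n)=O(n^{-3/2})$. It then shows that the terms with $k>n/2$ are
negligible when $n\to\infty$ and then $m\to\infty$. Comparing the two limits proves that both exist,
and the limit in $m$ is the one that defines $\rho$.

Several ingredients are borrowed. The closest in method is the work of Denisov, Tarasov and Wachtel
\cite{DTW24,DTW26}, who combine reflection, smoothing and \eqref{exit} to prove Berry--Esseen bounds for
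conditioned walks with independent increments. They obtain the local bound on the exit time beforehand, from
the Wiener--Hopf factorization or from time reversal. Exponential targets and the running minimum are classical
tools of fluctuation theory \cite{Fel71}. Approximation by functions with compactly supported Fourier transform
is the usual route to local limit theorems \cite{Bre68}. The martingale formula for $V$ comes from \cite{GLP17}.
Lemma \ref{Lem-D} is essentially in \cite[Section 3.2]{GQX-II}. The idea of viewing the last part of the trajectory as a target
of small H\"older norm appears in \cite[Proposition 5.1]{GQX-II}, where the smallness is deduced from the
$n^{-3/2}$ bound; here the implication goes the other way. Apart from textbook probability and analysis,
the only result used without proof is Theorem \ref{Thm-spectral}.

Section \ref{Sec-free} contains the estimates for the free walk. Section \ref{Sec-reflection} constructs
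the reflected targets. Section \ref{Sec-proof} proves Theorems \ref{Thm-main} and \ref{Thm-exist}.

\section{Local estimates for the free walk}\label{Sec-free}

In this section we recall the spectral theory of the walk and apply it to targets which are almost odd in $t$.

\subsection{Spectral gap theory}
Let $\B$ be the Banach space of complex $\gamma$-H\"older functions on $\X$, with norm
$\|\varphi\|=\sup|\varphi|+\sup_{x\neq y}|\varphi(x)-\varphi(y)|/d(x,y)^\gamma$. For $\xi\in\R$, define
$T_\xi\varphi(x)=\E\big(e^{i\xi S_1^x}\varphi(X_1^x)\big)$, so that
$T_\xi^n\varphi(x)=\E\big(e^{i\xi S_n^x}\varphi(X_n^x)\big)$.

The next theorem goes back to Le Page \cite{LeP82}. For parts 1 and 2 see
\cite[Chapter V, Proposition 2.3 and Section 4]{BL85}, and for part 3 see \cite[Chapter 15]{BQ16} and
\cite[Theorem A]{GL16}. Parts 2 and 3 are collected in this form in \cite[Section 2.2]{DKW21}.

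\begin{theorem}\label{Thm-spectral}
For every small enough $\gamma>0$ there are $c,\xi_0>0$ and $q\in(0,1)$ such that the following holds
for all $n\geq0$.
\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item $\E\, d(X_n^x,X_n^y)^{2\gamma}\leq cq^nd(x,y)^{2\gamma}$ for all $x,y\in\X$.
\item For $|\xi|\leq\xi_0$, the operator $T_\xi$ on $\B$ has a simple dominant eigenvalue $\lambda_\xi$, with
eigenprojection $\Pi_\xi$, and $\|T_\xi^n-\lambda_\xi^n\Pi_\xi\|\leq cq^n$. The maps $T_\xi$, $\lambda_\xi$,
$\Pi_\xi$ are analytic in $\xi$. Moreover $\Pi_0\varphi=\nu(\varphi)$ and, for some $\kappa\in\mathbb C$,
\[
\log\lambda_\xi=-\ups^2\xi^2/2+\kappa\xi^3+O(\xi^4),\qquad \ups>0.
\]
\item $\|T_\xi^n\|$ decays exponentially in $n$, uniformly for $\xi$ in a compact subset of $\R\setminus\{0\}$.
\end{enumerate}
\end{theorem}

We fix such a $\gamma\leq\min\{1/2,\alpha/4\}$ and draw some standard consequences.
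Let $\psi=-i\Pi_0'1\in\B$, the prime denoting the derivative in $\xi$. This function is real, because
$\Pi_{-\xi}1=\overline{\Pi_\xi1}$. Differentiating $\Pi_\xi^2=\Pi_\xi$ and
$T_\xi\Pi_\xi1=\lambda_\xi\Pi_\xi1$ at $0$ gives
\begin{equation}\label{psi}
\Pi_0'\varphi=i\nu(\varphi)\psi+\nu(\Pi_0'\varphi),\qquad \E\big(S_1^x+\psi(X_1^x)\big)=\psi(x).
\end{equation}
Hence $S_n^x+\psi(X_n^x)$ is a martingale. Its increments are bounded in $L^2$, so by Doob's inequality
\begin{equation}\label{doob}
\E\max_{k\leq n}|S_k^x|\leq c\sqrt n.
\end{equation}

By part 2, $T_{u/\sqrt n}^n1\to e^{-\ups^2u^2/2}$ uniformly on $\X$. So $S_n^x/\sqrt n$ converges in law to
$\mathcal N(0,\ups^2)$, uniformly in $x$. In particular $\PP(\tau_{x,t}=\infty)\leq1/2$ for all $(x,t)$.
The Markov property improves this to $\PP(\tau_{x,t}=\infty)\leq\frac12\PP(\tau_{x,t}>n)$. Letting
$n\to\infty$, we see that $\tau_{x,t}$ is almost surely finite.

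Trajectories with different starting points will be compared by means of
\[
D(x,y)=\sum_{k\geq0}\Big(d(X_k^x,X_k^y)+\big|\sigma(g_{k+1},X_k^x)-\sigma(g_{k+1},X_k^y)\big|\Big).
\]

\begin{lemma}\label{Lem-D}
For all $x,y\in\X$, we have $\E D(x,y)^2\leq c\,d(x,y)^{2\gamma}$.
\end{lemma}

\begin{proof}
Choose unit vectors $v\in x$ and $w\in y$ with $\|v-w\|\leq\sqrt2\,d(x,y)$. Then
$\|gv\|/\|gw\|\leq1+\sqrt2N(g)^2d(x,y)$, and symmetrically. Since $\log(1+u)\leq u^\gamma/\gamma$ and $d\leq 1$,
the $k$-th term of $D(x,y)$ is at most $cN(g_{k+1})^{2\gamma}d(X_k^x,X_k^y)^\gamma$. By independence,
\textbf{A2} and part 1 of Theorem \ref{Thm-spectral}, its $L^2$ norm is at most $cq^{k/2}d(x,y)^\gamma$.
Now sum over $k$.
\end{proof}

\subsection{Almost odd target functions}
An odd function has an odd Fourier transform. The second condition in \eqref{hyp-Phi} below is a weak form
of this property.

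\begin{lemma}\label{Lem-Fourier}
Let $\Phi:\R\to\B$ be of class $C^2$ and supported in $[-K,K]$. Suppose that, for some $\ee>0$, some $M\geq1$
and all $\xi$,
\begin{equation}\label{hyp-Phi}
\|\Phi(\xi)\|\leq\ee,\qquad\|\Phi(\xi)+\Phi(-\xi)\|\leq\ee|\xi|,\qquad
\|\Phi'(\xi)\|+\|\Phi''(\xi)\|\leq\ee M.
\end{equation}
Let $G(x,t)=\frac1{2\pi}\int e^{i\xi t}\Phi(\xi)(x)\,d\xi$. Then, for all $j\geq0$ and all $(x,t)$,
\begin{equation}\label{F-bound}
|P^jG(x,t)|\leq c_K\,\ee\,(1+|t|)\min\big\{(j+1)^{-1},\,M(j+1)^{-3/2}\big\},
\end{equation}
where $c_K$ depends only on $K$ and $\mu$. Moreover, there is a constant $b$ such that, uniformly on compact
subsets of $\X\times\R$,
\begin{equation}\label{F-limit}
\lim_{j\to\infty}j^{3/2}P^jG(x,t)=\frac{i\,\nu(\Phi'(0))}{\sqrt{2\pi}\,\ups^3}\,\big(t+\psi(x)\big)+b.
\end{equation}
\end{lemma}

\begin{proof}
The case $j=0$ is clear, so let $j\geq1$. We have
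$2\pi P^jG(x,t)=\int e^{i\xi t}\,T_\xi^j\Phi(\xi)(x)\,d\xi$. Put $H(\xi)=e^{i\xi t}\,\Pi_\xi\Phi(\xi)(x)$.
By Theorem \ref{Thm-spectral}, up to an error at most $c_K\ee q_K^j$ with $q_K<1$, this integral equals
$\int_{-\xi_0}^{\xi_0}\lambda_\xi^jH(\xi)\,d\xi$, that is,
\begin{equation}\label{F-sym}
\int_{-\xi_0}^{\xi_0}\Big[\big(\lambda_\xi^j-e^{-j\ups^2\xi^2/2}\big)H(\xi)
+e^{-j\ups^2\xi^2/2}\,\frac{H(\xi)+H(-\xi)}2\Big]d\xi.
\end{equation}
We may assume $\xi_0$ so small that, for $|\xi|\leq\xi_0$,
\[
\big|\lambda_\xi^j-e^{-j\ups^2\xi^2/2}\big|\leq cj|\xi|^3e^{-j\ups^2\xi^2/3}\leq c|\xi|e^{-j\ups^2\xi^2/4}.
\]
Set $\omega(\xi)=\ee\min\{1,M|\xi|\}$. By \eqref{hyp-Phi} we have $\Phi(0)=0$, and then, with Taylor's formula,
$\|\Phi(\xi)\|\leq\omega(\xi)$ and $\|\Phi(\xi)+\Phi(-\xi)\|\leq|\xi|\omega(\xi)$. Since
$|H(\xi)-\nu(\Phi(\xi))|\leq c(1+|t|)|\xi|\,\|\Phi(\xi)\|$, we get
\[
|H(\xi)|\leq c\,\omega(\xi),\qquad|H(\xi)+H(-\xi)|\leq c(1+|t|)|\xi|\,\omega(\xi).
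\]
So the integrand in \eqref{F-sym} is bounded by $c(1+|t|)|\xi|\omega(\xi)e^{-j\ups^2\xi^2/4}$.
Integrating this bound gives \eqref{F-bound}.

Next, $H(\xi)=H_1\xi+H_2\xi^2+o(\xi^2)$ uniformly for $(x,t)$ in a compact set. Here $H_1=\nu(\Phi'(0))$ and,
by \eqref{psi},
\[
H_2=itH_1+\Pi_0'\Phi'(0)(x)+\tfrac12\nu(\Phi''(0))=iH_1\big(t+\psi(x)\big)+b',
\]
with $b'$ independent of $(x,t)$. Substitute $\xi=u/\sqrt j$ in \eqref{F-sym} and multiply by $j^{3/2}$.
The new integrand is dominated by $c\ee M(1+|t|)u^2e^{-\ups^2u^2/4}$, and it converges to
$(\kappa H_1u^4+H_2u^2)e^{-\ups^2u^2/2}$, uniformly for $(x,t)$ in a compact set.
As $\int u^2e^{-\ups^2u^2/2}du=\sqrt{2\pi}/\ups^3$, this proves \eqref{F-limit}.
\end{proof}

\section{The reflected target function}\label{Sec-reflection}

In this section we enclose $Q^mh$, for special targets $h$, between two functions to which
Lemma \ref{Lem-Fourier} applies with a small $\ee$.

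\subsection{Formulation of the result}
By an \emph{exponential target} we mean a function $h(x,t)=\varphi(x)\,\theta e^{-\theta t}$ on $\X\times\R_+$,
where $\theta>0$ and $\varphi$ is non-negative and Lipschitz. Fix such a target. Introduce the running
minimum and the height above it,
\[
I_m^x=\min_{0\leq k\leq m}S_k^x\leq0,\qquad W_m^x=S_m^x-I_m^x\geq0,
\]
and set
\[
w_m^x=\varphi(X_m^x)e^{-\theta W_m^x},\qquad J_m(x)=\E\big(w_m^x|I_m^x|\big),\qquad
C_\mu=\frac2{\sqrt{2\pi}\,\ups^3}.
\]
Let $f(s)=\theta e^{-\theta s}\mathbf 1_{\{s\geq0\}}$. For $t\geq0$ we have
$\{\tau_{x,t}>m\}=\{t+I_m^x\geq0\}$, and therefore
\begin{equation}\label{conv}
Q^mh(x,t)=\E\big(w_m^x\,f(t+I_m^x)\big).
\end{equation}
Thus $Q^mh$ is an average of translates of one function $f$, and only $f$ has to be smoothed.

\begin{proposition}\label{Prop-G}
Let $h$ be an exponential target and $\delta\in(0,1/2]$. There are a constant $c$ and, for each $m\geq1$,
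bounded continuous real functions $G_m^+$ and $G_m^-$ on $\X\times\R$ with the following properties.
\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item On $\X\times\R_+$, we have $(1-\delta)G_m^-\leq Q^mh\leq(1+\delta)G_m^+$.
\item For all $j\geq0$ and all $(x,t)$, we have $|P^jG_m^\pm(x,t)|\leq(1+|t|)\,b_{m,j}$, where
\[
b_{m,j}=c\,m^{-1/12}\min\big\{(j+1)^{-1},\,m^2(j+1)^{-3/2}\big\}.
\]
\item There are constants $a_m$ and $a_m^\pm$, with $|a_m-C_\mu\nu(J_m)|\leq c\,m^{-1/12}$, such that,
uniformly on compact sets,
\[
\lim_{j\to\infty}j^{3/2}P^jG_m^\pm(x,t)=a_m\big(t+\psi(x)\big)+a_m^\pm.
\]
\end{enumerate}
\end{proposition}

The value of the exponent $1/12$ is unimportant. What we need is the following consequence, obtained by
splitting the sum at $j=m^4$:
\begin{equation}\label{beta}
\beta_m:=\sum_{j\geq0}b_{m,j}\leq c\,m^{-1/12}\log(m+1)\longrightarrow0\qquad\text{as }m\to\infty.
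\end{equation}

\subsection{Preparatory statements}
The weight $w_m^x$ is small because the walk is rarely close to its running minimum.

\begin{lemma}\label{Lem-W}
For every $\theta>0$ there is $c>0$ such that $\E e^{-\theta W_m^x}\leq c\,m^{-1/3}$ for all $x\in\X$
and $m\geq1$.
\end{lemma}

\begin{proof}
We may assume that $m$ is large. Put $r=\lceil2m^{1/6}\rceil$ and $l=r^2\leq m$. By the central limit theorem,
$\PP(S_l^y\leq-2r)\geq c_1$ for all $y\in\X$, with $c_1>0$ independent of $m$.

Start the walk at a point $Y$ of law $\nu$, independent of $(g_k)$. Its increments are then stationary.
We have $W_{k+1}^Y\geq\max_{1\leq j\leq k+1}(S_{k+1}^Y-S_j^Y)$, and the right-hand side has the law of $W_k^Y$.
So $\PP(W_k^Y\leq r)$ is non-increasing in $k$. If $W_k^Y\leq r$ and $S_{k+l}^Y-S_k^Y\leq-2r$, then
$I_k^Y-I_{k+l}^Y\geq r$. Hence, by the Markov property, for $k\leq m$,
\[
c_1r\,\PP(W_m^Y\leq r)\leq c_1r\,\PP(W_k^Y\leq r)\leq\E\big(I_k^Y-I_{k+l}^Y\big).
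\]
Sum over the multiples $k$ of $l$ in $[0,m]$, of which there are at least $m/r^2$. The right-hand sides add up
to at most $\E|I_{2m}^Y|\leq c\sqrt m$, by \eqref{doob}. Thus $\PP(W_m^Y\leq r)\leq cr/\sqrt m$.

Finally, $|W_m^x-W_m^Y|\leq D(x,Y)$, so Lemma \ref{Lem-D} and Chebyshev's inequality give
\[
\E e^{-\theta W_m^x}\leq e^{-\theta m^{1/6}}+\PP(W_m^Y\leq r)+\PP\big(D(x,Y)>m^{1/6}\big)\leq c\,m^{-1/3}.
\qedhere
\]
\end{proof}

\begin{lemma}\label{Lem-A}
The formula $A_m(\xi)(x)=\E\big(w_m^xe^{i\xi I_m^x}\big)$ defines a smooth map $A_m:\R\to\B$.
For each $K>0$ and each integer $k\geq0$ there is $c>0$ such that $\|A_m^{(k)}(\xi)\|\leq c\,m^{k-1/12}$
for all $m\geq1$ and $|\xi|\leq K$.
\end{lemma}

\begin{proof}
For fixed $x$, the $k$-th derivative in $\xi$ is $\E U^x$, where $U^x=w_m^x(iI_m^x)^ke^{i\xi I_m^x}$.
Each of $d(X_m^x,X_m^y)$, $|I_m^x-I_m^y|$ and $|W_m^x-W_m^y|$ is at most $D(x,y)$. By the mean value theorem,
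\begin{align*}
|U^x|&\leq c\,(1+L_m)^ke^{-\theta W_m^x},\\
|U^x-U^y|&\leq c\,D(x,y)\,(1+L_m)^k\big(e^{-\theta W_m^x}+e^{-\theta W_m^y}\big).
\end{align*}
Take expectations and apply H\"older's inequality with exponents $2,4,4$. Lemma \ref{Lem-D}, and
Lemma \ref{Lem-W} with $4\theta$ in place of $\theta$, give the stated bound for the pointwise derivatives.
Taylor's formula with integral remainder then shows that
$A_m^{(k)}(\xi+u)-A_m^{(k)}(\xi)-uA_m^{(k+1)}(\xi)$ has norm $O(u^2)$, so these are also derivatives in $\B$.
\end{proof}

\begin{lemma}\label{Lem-f}
For $\delta\in(0,1/2]$ there are continuous real functions $f_\pm(s)=O((1+s^4)^{-1})$, of integral $1$,
such that $\widehat f_\pm$ are compactly supported and of class $C^2$, and
$(1-\delta)f_-\leq f\leq(1+\delta)f_+$.
\end{lemma}

\begin{proof}
The function $\chi(s)=\big(\frac{\sin s}s\big)^4+\big(\frac{\sin(s+1)}{s+1}\big)^4$ has a compactly supported
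Fourier transform and lies between two positive multiples of $(1+s^4)^{-1}$. So $f/\chi$ vanishes at infinity and
is continuous apart from one jump. Given $\eta>0$, choose $u_\pm\in C_0(\R)$ with $u_-\leq f/\chi\leq u_+$ and
$\int\chi(u_+-u_-)\leq\eta$. Then choose real Schwartz functions $v_\pm$, with compactly supported Fourier
transforms, such that $\sup|v_\pm-u_\pm|\leq\eta$. The functions $F_\pm=\chi\,(v_\pm\pm\eta)$ satisfy
$F_-\leq f\leq F_+$, and $\int(F_+-F_-)\leq\delta$ if $\eta$ is small. Since $f\geq0$ and $\int f=1$, we can
take $f_\pm=F_\pm/\int F_\pm$. Their decay makes $\widehat f_\pm$ of class $C^2$.
\end{proof}

\subsection{Proof of Proposition \ref{Prop-G}}
Define
\[
G_m^\pm(x,t)=\E\Big(w_m^x\big[f_\pm(t+I_m^x)-f_\mp(-t+I_m^x)\big]\Big).
\]
The opposite approximation is used in the mirror term so that this term has the right sign.
Indeed $f_+\geq0$ everywhere, while $f_-\leq0$ on $(-\infty,0]$ by continuity. For $t\geq0$ we have
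$-t+I_m^x\leq0$, and so
\[
G_m^+(x,t)\geq\E\big(w_m^xf_+(t+I_m^x)\big),\qquad G_m^-(x,t)\leq\E\big(w_m^xf_-(t+I_m^x)\big).
\]
Property 1 follows from \eqref{conv} and Lemma \ref{Lem-f}.

By Fourier inversion, $G_m^\pm(x,t)=\frac1{2\pi}\int e^{i\xi t}\Phi_\pm(\xi)(x)\,d\xi$, where
\[
\Phi_\pm(\xi)=\widehat f_\pm(\xi)A_m(\xi)-\widehat f_\mp(-\xi)A_m(-\xi).
\]
These maps are supported in an interval $[-K,K]$ which does not depend on $m$. The function
$\Delta=\widehat f_+-\widehat f_-$ vanishes at $0$, so $|\Delta(\xi)|\leq c|\xi|$, and
\[
\Phi_\pm(\xi)+\Phi_\pm(-\xi)=\pm\big(\Delta(\xi)A_m(\xi)+\Delta(-\xi)A_m(-\xi)\big).
\]
By Lemma \ref{Lem-A}, the conditions \eqref{hyp-Phi} therefore hold with $\ee=c\,m^{-1/12}$ and $M=m^2$.
Property 2 is now \eqref{F-bound}. Since $iA_m'(0)=J_m$, we also have
\[
i\Phi_\pm'(0)=2J_m+i\big(\widehat f_+'(0)+\widehat f_-'(0)\big)A_m(0).
\]
The last term has norm at most $c\,m^{-1/12}$, so \eqref{F-limit} gives property 3. \qed

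\section{Proof of Theorems \ref{Thm-main} and \ref{Thm-exist}}\label{Sec-proof}

In this section we insert $G_m^\pm$ into \eqref{exit}, first to bound the law of the exit time and then to
find the limit. Both times we use the following consequence of property 1 of Proposition \ref{Prop-G}:
on $\X\times\R$, for $n,m\geq1$,
\begin{equation}\label{sandwich}
(1-\delta)\,Q^nG_m^-\leq Q^{n+m}h\leq(1+\delta)\,Q^nG_m^+.
\end{equation}

\subsection{The exit time and the harmonic function}
Put $p_0=1$ and, for $k\geq1$,
\[
p_k=\sup_{(x,t)\in\X\times\R}\ \frac{\E\big(1+|t+S_k^x|;\ \tau_{x,t}=k\big)}{1+|t|}\leq1+\E L_k<\infty.
\]

\begin{proposition}\label{Prop-exit}
There is $c>0$ such that $p_k\leq c\,k^{-3/2}$ for all $k\geq1$.
\end{proposition}

\begin{proof}
Let $h$ be the exponential target with $\varphi=1$ and $\theta=\alpha/2$, and take $\delta=1/2$.
By \textbf{A2}, for $y\in\X$ and $s\geq0$,
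\[
\E\big(1+|s+S_1^y|;\ s+S_1^y<0\big)\leq\E\big(1+L_1;\ L_1>s\big)\leq c\,h(y,s).
\]
So the Markov property and \eqref{sandwich} give
\[
\E\big(1+|t+S_{n+m+1}^x|;\ \tau_{x,t}=n+m+1\big)\leq c\,Q^{n+m}h(x,t)\leq c\,Q^nG_m^+(x,t).
\]
Expand the right-hand side by \eqref{exit} and use property 2 of Proposition \ref{Prop-G}. We obtain the renewal
inequality
\begin{equation}\label{renewal}
p_{n+m+1}\leq c_0\sum_{k=0}^np_k\,b_{m,n-k},\qquad n\geq1,
\end{equation}
with $c_0$ independent of $m$ and $n$. By \eqref{beta}, we can fix $m$ so that $c_0\beta_m\leq1/16$.

Summing \eqref{renewal} over $1\leq n\leq n'$ gives
$\sum_{k\leq n'}p_k\leq\sum_{k\leq m+1}p_k+\frac1{16}\sum_{k\leq n'}p_k$. Hence $\sum_kp_k<\infty$.
Splitting the sum in \eqref{renewal} at $n/2$, we deduce
\[
p_{n+m+1}\leq c\,n^{-3/2}+\frac1{16}\max_{n/2<k\leq n}p_k.
\]
If $n\geq m+1$ and $k>n/2$, then $n+m+1\leq2n<4k$. Thus, for $n\geq m+1$,
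\[
(n+m+1)^{3/2}p_{n+m+1}\leq c+\frac12\max_{k\leq n}k^{3/2}p_k,
\]
and the sequence $k^{3/2}p_k$ is bounded, by induction.
\end{proof}

Write $\tau=\tau_{x,t}$. Optional stopping at $\min\{\tau,n\}$ gives
\[
\E\big(t+S_n^x+\psi(X_n^x);\ \tau>n\big)=t+\psi(x)-\E\big(t+S_\tau^x+\psi(X_\tau^x);\ \tau\leq n\big).
\]
We know that $\tau$ is finite, that $\psi$ is bounded and, by Proposition \ref{Prop-exit}, that
$\E|t+S_\tau^x|\leq c(1+|t|)$. Therefore the limit \eqref{def-V} exists, and
\begin{equation}\label{formula-V}
V(x,t)=t+\psi(x)-\E\big(t+S_\tau^x+\psi(X_\tau^x)\big).
\end{equation}
In particular $0\leq V(x,t)\leq c(1+|t|)$. Since $t+S_\tau^x<0$, we also have $V(x,t)>0$ for $t>2\sup|\psi|$.

\subsection{The case of exponential targets}

\begin{proposition}\label{Prop-exp}
For every exponential target $h$, the sequence $\nu(J_m)$ has a finite limit $\rho_+(h)$. Moreover,
\begin{align}
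\lim_{n\to\infty}n^{3/2}Q^nh(x,t)&=C_\mu V(x,t)\,\rho_+(h)
&&\text{uniformly on compact sets,}\label{lim-1}\\
\lim_{n\to\infty}\int_0^\infty t\,Q^nh(x,t)\,dt&=\rho_+(h)
&&\text{uniformly in }x.\label{lim-2}
\end{align}
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1/2]$ and $\mathcal K=\X\times[-t_0,t_0]$, with $t_0>2\sup|\psi|$. Constants $c$ may depend
on $h$, $\delta$ and $t_0$, but not on $m$. For fixed $m$, let $G$ be one of $G_m^\pm$, and let
$\Lambda=\lim_jj^{3/2}P^jG$. Multiply \eqref{exit} by $n^{3/2}$, and let $(x,t)\in\mathcal K$.

By Proposition \ref{Prop-exit}, the terms with $k>n/2$ contribute at most
\[
(1+t_0)\,n^{3/2}\sum_{n/2<k\leq n}p_k\,b_{m,n-k}\leq c\beta_m.
\]
For $k\leq n/2$ we have $n^{3/2}|P^{n-k}G(y,s)|\leq c\,m^2(1+|s|)$. So the $k$-th term is bounded by
$c\,m^2p_k$, which is summable. For fixed $k$, this term converges to $\E(\Lambda(Z_k);\tau=k)$ by dominated
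convergence. The convergence is uniform on $\mathcal K$, because $|t+S_k^x|\leq t_0+L_k$.
Hence $n^{3/2}P^nG$ minus the terms with $k\leq n/2$ converges, uniformly on $\mathcal K$, to
\[
\Lambda(x,t)-\E\Lambda(Z_\tau)=a_mV(x,t).
\]
Here we used \eqref{formula-V}; the constant $a_m^\pm$ cancels because $\tau$ is finite.
Since $|a_m-C_\mu\nu(J_m)|\leq b_{m,0}\leq\beta_m$, we conclude from \eqref{sandwich} that
\begin{equation}\label{two-sided}
(1-\delta)C_\mu\nu(J_m)V-c\beta_m-o(1)\leq n^{3/2}Q^nh\leq(1+\delta)C_\mu\nu(J_m)V+c\beta_m+o(1),
\end{equation}
where $o(1)\to0$ uniformly on $\mathcal K$ as $n\to\infty$, for fixed $m$ and $\delta$.

Choose a point of $\mathcal K$ where $V>0$. Let $\underline u$ and $\overline u$ be the lower and upper limits of
$n^{3/2}Q^nh/(C_\mu V)$ at this point; they are finite by \eqref{two-sided}. Letting $n\to\infty$, then
$m\to\infty$, then $\delta\to0$, we get
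\[
\limsup_{m\to\infty}\nu(J_m)\leq\underline u\leq\overline u\leq\liminf_{m\to\infty}\nu(J_m).
\]
So $\nu(J_m)$ converges, and the same passage to the limit in \eqref{two-sided} gives \eqref{lim-1}.

We turn to \eqref{lim-2}. By \eqref{conv},
\[
\int_0^\infty t\,Q^nh(x,t)\,dt=J_n(x)+\theta^{-1}\E w_n^x,
\]
and the last term tends to $0$ uniformly, by Lemma \ref{Lem-W}. It remains to see that $J_n(x)$ forgets $x$.
For large $n$, write $n=l+m$ with $l=\lceil\log^2n\rceil$, and put $I'=\min_{l\leq k\leq n}S_k^x$. Then
\[
J_n(x)=\E\big(\varphi(X_n^x)e^{-\theta(S_n^x-I_n^x)}(-I_n^x)\big),\qquad
T_0^lJ_m(x)=\E\big(\varphi(X_n^x)e^{-\theta(S_n^x-I')}(S_l^x-I')\big).
\]
Either $I_n^x=I'$, or $-L_l\leq I_n^x<I'\leq S_l^x\leq L_l$. In both cases the two integrands differ by at most
$cL_le^{-\theta(S_n^x-I')}$. By the Markov property at time $l$ and Lemma \ref{Lem-W},
$|J_n(x)-T_0^lJ_m(x)|\leq c\,l\,m^{-1/3}$. On the other hand, $\|J_m\|=\|A_m'(0)\|\leq cm$, so
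Theorem \ref{Thm-spectral} gives $|T_0^lJ_m(x)-\nu(J_m)|\leq cq^lm$. Both bounds tend to $0$, which proves
\eqref{lim-2}.
\end{proof}

\subsection{End of the proof}
Let $\mathscr C$ be the space of real functions $F$ on $\X\times\R_+$ such that $e^{\alpha t/2}F(x,t)$ is
continuous and vanishes at infinity, with the norm $\sup e^{\alpha t/2}|F(x,t)|$. By the Stone--Weierstrass
theorem, the exponential targets with $\theta>\alpha/2$ span a dense subspace of $\mathscr C$.
Consider the positive linear functionals
\[
F\mapsto n^{3/2}Q^nF(x,t),\qquad F\mapsto\int_0^\infty s\,Q^nF(x,s)\,ds.
\]
Their norms on $\mathscr C$ are at most their values at the function $(y,s)\mapsto e^{-\alpha s/2}$.
By Proposition \ref{Prop-exp}, these values are bounded uniformly for large $n$ and for $(x,t)$ in a compact set.
It follows that $\rho_+$ extends to a positive continuous linear functional on $\mathscr C$, and that
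\eqref{lim-1} and \eqref{lim-2} hold for every function in $\mathscr C$.

Now let $h\in C_c(\X\times\R)$. The function $Ph$ is continuous, and $|Ph(x,t)|\leq c\,e^{-\alpha t}$ by
\textbf{A2}. So its restriction to $\X\times\R_+$ lies in $\mathscr C$. The map $h\mapsto\rho_+(Ph)$ is a
positive linear functional on $C_c(\X\times\R)$, hence is given by a Radon measure $\rho$. For $n\geq2$,
\[
\E\big(h(X_n^x,t+S_n^x);\ \tau_{x,t}>n-1\big)=Q^{n-1}Ph(x,t).
\]
Thus \eqref{lim-2}, applied to $Ph$, is \eqref{def-rho}, and \eqref{lim-1}, applied to $Ph$, is the first assertion
of Theorem \ref{Thm-main}.

Finally, replacing $\sigma$ by $-\sigma$ exchanges $T_\xi$ and $T_{-\xi}$, and leaves $D$, $L_n$ and $\ups$
unchanged. The same proof therefore gives the assertions about $\check\tau_{x,t}$, $\check V$ and $\check\rho$.
This completes the proof of Theorems \ref{Thm-main} and \ref{Thm-exist}. \qed

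\end{document}
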